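# Littlewood-type problems with moving targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be badly approximable and let $(\eta_q)_{q\ge1}$ be an arbitrary sequence of real numbers. We prove that the real numbers $\beta$ with
$$\liminf_{q\to+\infty} q\,(\log q)^{3/2}\,\|q\alpha\|\,\|q\beta-\eta_q\|>0$$
form a set of full Hausdorff dimension. The exponent previously known was $2$. We deduce this, together with $p$-adic and higher-dimensional versions, from a general theorem in which the logarithm lost in the Peres–Schlag method is replaced by its square root.

## 1. Introduction

Write $\|x\|$ for the distance from $x$ to $\mathbf Z$, and **Bad** for the set of real $\alpha$ with $\inf_{q\ge1}q\|q\alpha\|>0$. Littlewood's conjecture predicts that
$$\liminf_{q\to+\infty}q\,\|q\alpha\|\,\|q\beta\|=0$$
for all real $\alpha$ and $\beta$. Gallagher [8] showed that, for almost all pairs, this remains true after multiplication by $(\log q)^2$. Exceptions to his theorem were obtained by Bugeaud and Moshchevitin [6] with the method of Peres and Schlag [13]. That method allows the second factor to have a *moving target*, as in the following case of Theorem 8 of [6]; see also [11].

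**Theorem BM.** *Let $\alpha$ be in* **Bad***, let $0\le a<1$, and let $(\eta_q)$ be any real sequence. Then some real $\beta$ satisfies*
$$\liminf_{q\to+\infty} q\,(\log q)^{2-a}\,(\log 1/\|q\alpha\|)^a\,\|q\alpha\|\,\|q\beta-\eta_q\|>0. \tag{1.1}$$

The case $a=1$ is left open at the end of [6].

When all the targets vanish, more is known. Badziahin [2] replaced $(\log q)^2$ by $\log q\,\log\log q$. Badziahin and Velani [3] reached the same rate in the mixed problem, and Fregoli and Kleinbock [7] obtained $(\log q)^{d-1}\log\log q$ for $d$ numbers. These proofs use the fact that the approximations to be avoided are points of a lattice. No such structure is available for arbitrary targets, and there, to our knowledge, the exponent $2$ has not been improved. (For certain specially chosen constant targets no logarithm is needed, as Moshchevitin [12] recently showed.)

In this paper we lower the exponent to $3/2$ for all targets, and in particular we prove (1.1) with $a=1$. The proof uses only that the integers $q$ are distinct. We also show that no exponent below $1$ can be valid for all targets. We fall short of closing the gap between $1$ and $3/2$. Our results do not improve those of [2, 3, 7] for vanishing targets, and they say nothing about the truth of Littlewood's conjecture.

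Section 2 contains the statements and Section 3 the lemmas. The proofs occupy Sections 4 and 5. In Section 6 we show that a slightly more general form of our criterion is best possible up to a constant.

Below, mes denotes Lebesgue measure and $\log_2$ the logarithm to base $2$.

## 2. Main results

We begin with the setting of Theorem BM.

**Theorem 1.** *Let $\alpha$ be in* **Bad** *and let $(\eta_q)$ be any real sequence. The set of real $\beta$ such that*
$$\liminf_{q\to+\infty} q\,(\log q)^{3/2}\,\|q\alpha\|\,\|q\beta-\eta_q\|>0$$
*has Hausdorff dimension $1$.*

The targets may also move in every coordinate, in any dimension.

**Theorem 2.** *Let $d\ge2$ and let $\eta_{q,i}$ ($q\ge1$, $1\le i\le d$) be arbitrary real numbers. For almost every $(\alpha_1,\dots,\alpha_{d-1})$, the set of real $\alpha_d$ such that*
$$\liminf_{q\to+\infty} q\,(\log q)^{d-1/2}\prod_{i=1}^d\|q\alpha_i-\eta_{q,i}\|>0 \tag{2.1}$$
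*has Hausdorff dimension $1$. The set of points of $\mathbf R^d$ satisfying (2.1) has Hausdorff dimension $d$.*

The exponent in (2.1) cannot be lowered below $d-1$, even if we ask for only one point.

**Theorem 3.** *Let $d\ge2$ and let the $\eta_{q,i}$ be independent and uniformly distributed in $[0,1]$. Almost surely, every point of $\mathbf R^d$ satisfies*
$$\liminf_{q\to+\infty} q\,(\log q)^{d-1}\prod_{i=1}^d\|q\alpha_i-\eta_{q,i}\|\le 8\,d!\,.$$

Theorem 1 depends on the sequence $(\|q\alpha\|)$ only through a counting estimate.

**Theorem 4.** *Let $0\le a<1$, $b\ge0$ and $C>0$. Let $(u_q)$ be a sequence in $(0,1]$ such that*
$$\#\{q\le Q: u_q\le t\}\le C\,t\,Q\,(\log 2/t)^b\qquad(Q\ge1,\ 0<t\le1). \tag{2.2}$$
*For any real sequence $(\eta_q)$, the set of real $\beta$ such that*
$$\liminf_{q\to+\infty} q\,(\log q)^{3/2-a}\,(\log 2/u_q)^{a+b}\,u_q\,\|q\beta-\eta_q\|>0$$
*has Hausdorff dimension $1$.*

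We record two consequences. The first is stronger than the case $a=1$ of (1.1).

**Corollary 1.** *For $\alpha$ in* **Bad** *and any real sequence $(\eta_q)$, the set of real $\beta$ such that*
$$\liminf_{q\to+\infty} q\,(\log q)\,(\log 1/\|q\alpha\|)^{1/2}\,\|q\alpha\|\,\|q\beta-\eta_q\|>0$$
*has Hausdorff dimension $1$.*

The second concerns the mixed problem of de Mathan and Teulié. We normalize by $|p|_p=1/p$.

**Corollary 2.** *For distinct primes $p_1,\dots,p_k$ and any real sequence $(\eta_q)$, the set of real $\beta$ such that*
$$\liminf_{q\to+\infty} q\,(\log q)^{k+1/2}\,|q|_{p_1}\cdots|q|_{p_k}\,\|q\beta-\eta_q\|>0$$
*has Hausdorff dimension $1$.*

All these lower bounds come from one criterion. Given a function $\psi:\mathbf Z_{\ge1}\to[0,1]$, we divide its support into the finite *blocks*
$$B_m=\bigl\{q:\ \psi(q)>0,\ \ 2^{m^2}\le q/\psi(q)<2^{(m+1)^2}\bigr\},\qquad m\ge0 .$$

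**Theorem 5.** *Let $\psi:\mathbf Z_{\ge1}\to[0,1]$ satisfy*
$$\sum_{q\in B_m}\psi(q)\le 2^{-9} \tag{2.3}$$
*for all sufficiently large $m$. For any real sequence $(\eta_q)$, the set of $\beta$ in $[0,1]$ such that*
$$\|q\beta-\eta_q\|\ge\psi(q)\quad\text{for all sufficiently large }q$$
*has Hausdorff dimension $1$.*

No monotonicity is assumed, and the support of $\psi$ is arbitrary. For comparison, suppose that $\psi(q)\ge q^{-2}$. The Peres–Schlag method then asks for the sum of $\psi(q)$ to be small over each range $X\le q/\psi(q)<X^2$, so the sum over $q/\psi(q)\le X$ may grow like $\log\log X$. Condition (2.3) lets it grow like $\sqrt{\log X}$.

The idea is to let the measure of the surviving set decrease by a constant factor with each block. Before treating a block, we discard the places where its dangerous intervals are too dense. A variance estimate shows that the measure of these places decreases faster than that of the surviving set.

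The use of moments to control overloaded places is familiar from work on covering systems by Hough [9] and by Balister, Bollobás, Morris, Sahasrabudhe and Tiba [4]. A similar balance gives the bound $\sqrt{\log q}$ in Shkredov's work [14] on Zaremba's conjecture.

## 3. Auxiliary results

Our only deep ingredient is the bound of Bondarenko and Seip for the norm of a GCD matrix. It is stated in the concluding section of [5], and follows from Theorem 1 of [5] and Theorem 5 of [1].

**Theorem BS.** *For $N\ge100$ and all real numbers $c_1,\dots,c_N$, we have*
$$\sum_{q,q'\le N}c_qc_{q'}\frac{\gcd(q,q')}{\sqrt{qq'}}\le\Lambda(N)\sum_{q\le N}c_q^2,$$
*where, with an absolute implied constant,*
$$\Lambda(N)\ll\exp\left(7\sqrt{\frac{\log N\,\log\log\log N}{\log\log N}}\right).$$

We shall use only the consequence
$$\Lambda\bigl(2^{(m+1)^2}\bigr)=2^{o(m)}\qquad(m\to+\infty). \tag{3.1}$$

The first lemma is a form of a classical overlap estimate. For an integer $q\ge1$ and real numbers $\eta$ and $w>0$, put
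$$N_{q,\eta,w}(x)=\#\Bigl\{p\in\mathbf Z:\ \Bigl|x-\frac{p+\eta}{q}\Bigr|\le w\Bigr\}.$$

**Lemma 1.** *The mean of $N_{q,\eta,w}$ on $[0,1]$ is $2qw$. The covariance of $N_{q,\eta,w}$ and $N_{q',\eta',w'}$ on $[0,1]$ is at most $2\sqrt{ww'}\,\gcd(q,q')$ in absolute value.*

*Proof.* The value of the mean is clear. For $n\ne0$, the $n$-th Fourier coefficient of $N_{q,\eta,w}$ vanishes unless $q$ divides $n$, and then it has modulus $q|\sin 2\pi nw|/(\pi|n|)$. Let $L=\operatorname{lcm}(q,q')$. By Parseval's identity, the covariance is bounded in absolute value by
$$\frac{qq'}{L^2}\sum_{h\ne0}\frac{|\sin2\pi hLw|\,|\sin2\pi hLw'|}{\pi^2h^2}.$$
For $u>0$ with fractional part $\{u\}$, we have
$$\sum_{h\ne0}\frac{\sin^2\pi hu}{\pi^2h^2}=\{u\}(1-\{u\})\le u.$$
The Cauchy–Schwarz inequality now gives the bound $2\sqrt{ww'}\,qq'/L$. ∎

In the rest of the paper, $n(q)$ is the integer $n$ with $2^n\le q<2^{n+1}$. The next lemma serves to check (2.3).

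**Lemma 2.** *Let $0\le a<1$, $b\ge0$ and $C>0$. Let $\mathcal Q$ be a set of integers $q\ge2$, each equipped with an integer $j(q)\ge1$, such that*
$$\#\{q\in\mathcal Q:\ n(q)=n,\ j(q)=j\}\le C\,2^{n-j}j^b\qquad(n,j\ge1). \tag{3.2}$$
*For $\varepsilon>0$ and $q$ in $\mathcal Q$, set*
$$\psi(q)=\frac{\varepsilon\,2^{j(q)}}{q\,n(q)^{3/2-a}\,j(q)^{a+b}},$$
*and set $\psi(q)=0$ for all other $q$. Then $\psi(q)$ tends to $0$, and for all sufficiently large $m$ we have*
$$\sum_{q\in B_m}\psi(q)\le\frac{52\,C\varepsilon}{1-a}.$$

*Proof.* Let $q$ be in $\mathcal Q$, and write $n=n(q)$, $j=j(q)$. By (3.2) we have $2^jj^{-b}\le C2^n$. Hence $\psi(q)\le C\varepsilon n^{a-3/2}$, which tends to $0$. It also follows that $j\le3n/2$ when $n$ is large. In that case
$$\log_2\bigl(q/\psi(q)\bigr)=2n-j+O(\log n),\qquad n/2\le2n-j\le2n.$$

Suppose that $q$ lies in $B_m$, with $m$ large. Then $m^2/3\le n\le3m^2$ and $j\le5m^2$. For a given $j$, the integer $n$ lies in an interval of length $m+O(\log m)$, so it takes at most $2m$ values. By (3.2), each pair $(n,j)$ contributes at most $C\varepsilon n^{a-3/2}j^{-a}$. Therefore
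$$\sum_{q\in B_m}\psi(q)\le 2m\,C\varepsilon\Bigl(\frac{m^2}{3}\Bigr)^{a-3/2}\frac{(5m^2)^{1-a}}{1-a}\le\frac{52\,C\varepsilon}{1-a}.\qquad∎$$

Theorem 2 requires a version of (3.2) for almost every point. Fix $d\ge2$ and the targets $\eta_{q,i}$. For almost every $(\alpha_1,\dots,\alpha_{d-1})$ we can define positive integers $j_i(q)$ by
$$2^{-j_i(q)-1}<\|q\alpha_i-\eta_{q,i}\|\le2^{-j_i(q)}\qquad(1\le i<d). \tag{3.3}$$
Put $j(q)=j_1(q)+\dots+j_{d-1}(q)$, and let $\mathcal Q$ be the set of $q\ge2$ with
$$j(q)\le n(q)-(d+2)\log_2n(q).$$

**Lemma 3.** *For almost every $(\alpha_1,\dots,\alpha_{d-1})$, the estimate (3.2) holds with $b=d-2$ and some $C$, and*
$$\sum_{q\ge2,\ q\notin\mathcal Q}\frac{2^{j(q)}}{q\,n(q)^{d-1/2}}<+\infty. \tag{3.4}$$

*Proof.* We work in $[0,1]^{d-1}$, and the implied constants depend only on $d$. Take positive integers $j_1,\dots,j_{d-1}$ with sum $j$, and put
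$$v_i=2^{1-j_i},\qquad V=v_1\cdots v_{d-1}=2^{d-1-j}.$$
Let $E_q$ be the set defined by $\|q\alpha_i-\eta_{q,i}\|\le2^{-j_i}$ for all $i<d$. It has measure $V$.

Write $\gamma=\gcd(q,q')/\sqrt{qq'}\le1$. Apply Lemma 1 in each coordinate, with $w=v_i/(2q)$ and $w'=v_i/(2q')$. This gives
$$\operatorname{mes}(E_q\cap E_{q'})-V^2\le\prod_{i<d}(v_i^2+v_i\gamma)-V^2\le2^{d-1}V\gamma.$$
Moreover,
$$\sum_{n(q)=n(q')=n}\gamma\le2^{-n}\sum_{g<2^{n+1}}g\Bigl(\frac{2^{n+1}}g\Bigr)^2\ll n2^n.$$
So the number of sets $E_q$ with $n(q)=n$ that contain a given point has mean $2^nV$ and variance $\ll n2^nV$.

If $j\le n-(d+2)\log_2n$, Chebyshev's inequality shows that this number exceeds $2^{n+1}V$ only on a set of measure $\ll n^{-d-1}$. For each $n$ there are at most $n^{d-1}$ such vectors $(j_i)$. By the Borel–Cantelli lemma, almost every point lies in only finitely many of these exceptional sets. Since at most $j^{d-2}$ vectors have sum $j$, we obtain (3.2).

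For a given $q$, the set where $j(q)=j$ has measure $\ll j^{d-2}2^{-j}$. Hence the set where some $q$ with $n(q)=n$ satisfies $j(q)>n+(d+2)\log_2n$ has measure $\ll n^{-4}$. Almost everywhere, there are only finitely many such $q$.

The remaining terms of (3.4) satisfy $|j(q)-n|\le(d+2)\log_2n$, where $n=n(q)$. The integral of their sum is
$$\ll\sum_{n\ge1}\frac{n^{d-2}\log 2n}{n^{d-1/2}}<+\infty.$$
This proves (3.4). ∎

## 4. Proof of Theorem 5

Fix $s$ with $0<s<1$, and write $\Lambda_m=\Lambda(2^{(m+1)^2})$. By (3.1), there is an integer $m_0\ge7$ such that, for every $m\ge m_0$, inequality (2.3) holds and
$$\Lambda_m\le2^{m/2-8},\qquad 3\cdot2^{-(1-s)m^2}\le2^{-m}. \tag{4.1}$$
Let $\mathcal K$ be the set of $\beta$ in $[0,1]$ such that $\|q\beta-\eta_q\|\ge\psi(q)$ for all $q$ in $\bigcup_{m\ge m_0}B_m$. The blocks are finite and $s$ is arbitrary, so it is enough to prove that $\dim\mathcal K\ge s$.

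Assume the contrary. Then $\mathcal K$ is covered by a countable family $\mathcal U$ of open intervals, each of length at most $2^{-m_0^2}$, with
$$\sum_{U\in\mathcal U}(\operatorname{mes}U)^s\le1.$$
We shall find a point of $\mathcal K$ that lies in none of them.

**The construction.** Put $w_m=2^{-(m+1)^2}$. An *interval of rank $m$* is a closed interval $[iw_m,(i+1)w_m]$ contained in $[0,1]$, where $i$ is an integer. Let $\mathcal U_m$ be the set of $U$ in $\mathcal U$ with $w_m<\operatorname{mes}U\le2^{-m^2}$.

For $q$ in $B_m$, put $r_q=\psi(q)/q$. Then
$$w_m<r_q\le2^{-m^2},\qquad q<2^{(m+1)^2}. \tag{4.2}$$
The *dangerous intervals* of the block $B_m$ are
$$\Bigl(\frac{p+\eta_q}{q}-r_q,\ \frac{p+\eta_q}{q}+r_q\Bigr),\qquad q\in B_m,\ p\in\mathbf Z.$$

Set $F_{m_0-2}=F_{m_0-1}=[0,1]$. For $m\ge m_0$, let $F_m$ be the union of the intervals of rank $m$ that lie in $F_{m-1}$ and meet neither a dangerous interval of $B_m$ nor a member of $\mathcal U_m$.

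The sets $F_m$ are compact and nested. A point common to all of them belongs to $\mathcal K$ and to no member of $\mathcal U$. It therefore suffices to show that $f_m=\operatorname{mes}F_m$ is positive for every $m$.

**The local density of a block.** Fix $m\ge m_0$, write $w=w_{m-2}=2^{-(m-1)^2}$, and define
$$g(x)=\frac1{4w}\sum_{q\in B_m}r_q\,N_{q,\eta_q,2w}(x).$$
By Lemma 1 and (2.3), the mean of $g$ on $[0,1]$ is $\sum_{q\in B_m}\psi(q)\le2^{-9}$.

To bound the variance, we use Lemma 1, then Theorem BS with $c_q=r_q\sqrt q$ for $q$ in $B_m$ and $c_q=0$ otherwise, and finally (4.2). We get
$$\operatorname{Var}g\le\frac1{4w}\sum_{q,q'\in B_m}r_qr_{q'}\gcd(q,q')\le\frac{\Lambda_m}{4w}\sum_{q\in B_m}q\,r_q^2\le\frac{\Lambda_m\,2^{-m^2}}{4w}\,2^{-9}=\Lambda_m\,2^{-2m-10}. \tag{4.3}$$

Call an interval of rank $m-2$ *heavy* if $g>2^{-8}$ at each of its points, and *light* otherwise. By Chebyshev's inequality and (4.1), the heavy intervals have total length at most
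$$2^{18}\operatorname{Var}g\le\Lambda_m\,2^{8-2m}\le2^{-3m/2}\le2^{-m}. \tag{4.4}$$

**The loss at one step.** Let $J$ be a light interval, and choose $x$ in $J$ with $g(x)\le2^{-8}$. Consider a dangerous interval of $B_m$, of radius $r_q$, that meets $J$. Its centre is within $w+r_q\le2w$ of $x$. The intervals of rank $m$ that it meets have total length at most $2r_q+2w_m\le4r_q$. Hence the intervals of rank $m$ in $J$ that meet a dangerous interval of $B_m$ have total length at most
$$\sum_{q\in B_m}4r_q\,N_{q,\eta_q,2w}(x)=16\,w\,g(x)\le\frac{\operatorname{mes}J}{16}. \tag{4.5}$$

By (4.1), the intervals of rank $m$ that meet a member of $\mathcal U_m$ have total length at most
$$3\sum_{U\in\mathcal U_m}\operatorname{mes}U\le3\cdot2^{-(1-s)m^2}\le2^{-m}. \tag{4.6}$$

The set $F_{m-1}$ is contained in $F_{m-2}$, which is a union of intervals of rank $m-2$. Apply (4.4) to the heavy ones and (4.5) to the light ones, and add (4.6). This yields
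$$f_m\ge f_{m-1}-\frac{f_{m-2}}{16}-2^{1-m}\qquad(m\ge m_0). \tag{4.7}$$

**The induction.** We claim that $f_m\ge\frac34f_{m-1}$ for every $m\ge m_0-1$. This is clear for $m=m_0-1$. Let $m\ge m_0$, and assume the claim for all smaller indices. Then $f_{m-2}\le\frac43f_{m-1}$ and $f_{m-1}\ge(3/4)^m$. Since $m\ge7$, we have
$$2^{1-m}\le\tfrac16(3/4)^m\le\tfrac16f_{m-1}.$$
So (4.7) gives
$$f_m\ge\Bigl(1-\frac1{12}-\frac16\Bigr)f_{m-1}=\frac34f_{m-1}.$$

Thus every $f_m$ is positive, and $\mathcal U$ does not cover $\mathcal K$. This contradiction proves the theorem. ∎

## 5. Proofs of Theorems 1 to 4

In the applications of Theorem 5 below, $\psi(q)$ tends to $0$. We tacitly replace by $0$ the finitely many values that exceed $1$.

*Proof of Theorem 4.* For $q\ge2$, define $j(q)\ge1$ by $2^{-j(q)}<u_q\le2^{1-j(q)}$. Taking $Q=2^{n+1}$ and $t=2^{1-j}$ in (2.2), we obtain (3.2) with $4C$ in place of $C$. For $\varepsilon$ small enough, the function $\psi$ of Lemma 2 therefore satisfies (2.3).

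We have $\log q\ge n(q)\log2$, $\ \log(2/u_q)\ge j(q)\log2$ and $2^{j(q)}u_q>1$. Hence
$$q\,(\log q)^{3/2-a}(\log 2/u_q)^{a+b}\,u_q\,\psi(q)\ge\varepsilon(\log2)^{3/2+b},$$
and the result follows from Theorem 5. ∎

*Proof of Theorem 1 and of the corollaries.* Suppose that $q\|q\alpha\|\ge\delta>0$ for all $q\ge1$. The points $q\alpha$, $0\le q\le Q$, are then at mutual distance at least $\delta/Q$ modulo $1$. So at most $2tQ/\delta$ integers $q$ with $1\le q\le Q$ satisfy $\|q\alpha\|\le t$. This is (2.2) for $u_q=\|q\alpha\|$, with $b=0$.

Theorem 4 with $a=0$ is now Theorem 1. With $a=1/2$ it gives Corollary 1, because $\log(2/\|q\alpha\|)\le2\log(1/\|q\alpha\|)$.

Next let $u_q=|q|_{p_1}\cdots|q|_{p_k}$. If $u_q\le t$, then $q$ has a divisor $D\ge1/t$ composed of the primes $p_1,\dots,p_k$. At most $(i+1)^{k-1}$ integers composed of these primes lie in $[2^i,2^{i+1})$. Summing $Q/D$ over the admissible $D$ gives (2.2) with $b=k-1$. Since $u_q\ge1/q$, Corollary 2 follows from Theorem 4 with $a=0$. ∎

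*Proof of Theorem 2.* Take a point $(\alpha_1,\dots,\alpha_{d-1})$ for which the conclusions of Lemma 3 hold. On $\mathcal Q$, define $\psi$ as in Lemma 2, with $a=0$ and $b=d-2$. For the other $q\ge2$, put
$$\psi(q)=\frac{\varepsilon\,2^{j(q)}}{q\,n(q)^{d-1/2}}.$$
By (3.4), the contribution of these other $q$ to the sum over $B_m$ tends to $0$ as $m$ grows. By Lemma 2, condition (2.3) thus holds when $\varepsilon$ is small enough.

We have $j(q)\le n(q)$ on $\mathcal Q$. Together with (3.3), this gives, for all large $q$,
$$\psi(q)\prod_{i<d}\|q\alpha_i-\eta_{q,i}\|\ge\frac{\varepsilon\,2^{1-d}}{q\,n(q)^{d-1/2}}.$$
Theorem 5, with the targets $\eta_{q,d}$, proves the first assertion.

Let $A$ be the set of points satisfying (2.1), and let $A_y$ be its fibre above $y\in\mathbf R^{d-1}$. For $0<s<1$, the slicing inequality for Hausdorff measures (Theorem 7.7 of [10]) states that
$$\int^*\mathcal H^s(A_y)\,dy\ll\mathcal H^{d-1+s}(A).$$
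The integrand is infinite almost everywhere, so $\dim A=d$. ∎

*Proof of Theorem 3.* Let $P_q(\alpha)=\prod_{i\le d}\|q\alpha_i-\eta_{q,i}\|$ and
$$t_q=\frac{8\,d!}{q(\log q)^{d-1}}.$$
For a fixed $\alpha$, the variables $P_q(\alpha)$ are independent. Each $2^dP_q(\alpha)$ is a product of $d$ independent variables uniformly distributed in $[0,1]$. Such a product is at most $x\in(0,1)$ with probability
$$x\sum_{i<d}\frac{(\log1/x)^i}{i!}.$$
Hence, for large $q$, the event $P_q(\alpha)\le t_q$ has probability at least $8d/q$. The probability that it fails for all $q$ with $\sqrt Q<q\le Q$ is therefore $\ll Q^{-4d}$.

Let $Q$ run through the powers of $2$, and sum over the $Q^{3d}$ points of $Q^{-3}\mathbf Z^d$ modulo $\mathbf Z^d$. By the Borel–Cantelli lemma, the following holds almost surely for all large $Q$: every point $\alpha'$ of this grid satisfies $P_q(\alpha')\le t_q$ for some $q$ in $(\sqrt Q,Q]$.

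An arbitrary $\alpha$ is within $Q^{-3}$ of a grid point in each coordinate. For the corresponding $q$ we get $P_q(\alpha)\le t_q+dQ^{-2}$. Since $q(\log q)^{d-1}Q^{-2}$ tends to $0$, the theorem follows. ∎

## 6. Further results

The proof of Theorem 5 allows one integer $q$ to carry many targets. In this generality the square root cannot be improved.

Consider a sequence of triples $(q,\eta,\psi)$, where $q\ge1$ is an integer, $\eta$ is real and $0<\psi\le1$. The *level* of a triple is the integer $k$ with $2^k\le q/\psi<2^{k+1}$. Let $\mu_k$ be the sum of $\psi$ over the triples of level $k$. The $m$-th block consists of the triples with $m^2\le k<(m+1)^2$.

Call the sequence *admissible* if, for every $m$, each $q$ occurs at most $2^{m/2}$ times in the $m$-th block. Let $\mathcal G$ be the set of real $\beta$ such that $\|q\beta-\eta\|\ge\psi$ for all but finitely many triples.

**Theorem 6.** *If an admissible sequence satisfies $\mu_k\le2^{-11}k^{-1/2}$ for all large $k$, then $\mathcal G$ has Hausdorff dimension $1$. On the other hand, there is an admissible sequence with $\mu_k\le10\,k^{-1/2}$ for all $k\ge1$ for which $\mathcal G$ is empty.*

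*Proof.* Under the first hypothesis, the sum of $\psi$ over the $m$-th block is at most $2^{-11}(2m+1)/m\le2^{-9}$ for large $m$. We repeat the argument of Section 4, with one term in $g$ for each triple.

Only the variance estimate changes. The bound of Lemma 1 does not depend on the targets, so we may group the triples having the same $q$. In (4.3), the number $r_q$ is then replaced by the sum of the radii $\psi/q$ of these triples. By the Cauchy–Schwarz inequality, the final bound in (4.3) is multiplied by at most $2^{m/2}$. By (4.4), the heavy intervals still have total length at most $2^{-m}$. The rest of the proof is unchanged.

For the second assertion, let $m$ be large and put $q=2^{m^2}$. For each integer $i$ with $m/8\le i\le m/4$, take $\lceil2^{i+3}/m\rceil$ triples with this $q$ and with $\psi=2^{-i}$. They have level $k=m^2+i$, and
$$8/m\le\mu_k\le8/m+2^{-i}\le10\,k^{-1/2}.$$
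These triples all lie in the $m$-th block, and there are fewer than $2^{m/2}$ of them.

The sum of their values $\psi$ is at least $1-8/m>1/2$. We can therefore choose their targets so that the arcs $(\eta-\psi,\eta+\psi)$ cover $\mathbf R/\mathbf Z$. Then every real $\beta$ satisfies $\|q\beta-\eta\|<\psi$ for one of these triples. Doing this for every large $m$ makes $\mathcal G$ empty. ∎

Consequently, any improvement of the square root in Theorem 5 must use the distinctness of the integers $q$ more strongly than (4.3) does. We do not know whether Theorem 1 holds with exponent $1$ for every sequence of targets.
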